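\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bf \boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\LagRel}{\mathrm{LagRel}}

\begin{document}

\begin{center}
{\bf Black-Boxing Passive Linear Networks with Lagrange Multipliers}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
A circuit of resistors, inductors and capacitors imposes a linear relation on the potentials and currents at its inputs and outputs. Baez and Fong showed that this relation, computed from the circuit's power functional, defines a hypergraph functor from circuits to Lagrangian relations. Their proof uses decorated corelations, and a later construction by Baez, Coya and Rebro uses presentations of props. We prove the full theorem with neither. We write the laws of Ohm and Kirchhoff as a single equation and apply one elementary fact three times: a linear functional that vanishes on the kernel of a linear map factors through that map. The three applications show that the power functional exists, that the relation is Lagrangian, and that composition is preserved.
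\end{abstract}

\section{Introduction}\label{sec:intro}

To study a mechanical system made of several parts, Lagrange introduced one unknown multiplier for each constraint joining the parts. These multipliers are the forces that the parts exert on each other. Electrical circuits behave in the same way. Soldering two terminals together constrains their potentials to agree, and the multiplier for this constraint is the current through the joint. In this paper we show that multipliers suffice to prove the main theorem of Baez and Fong's theory of passive linear networks \cite[Thm.~1.1]{BF}.

That theorem says that the passage from a circuit to its external behavior, called `black-boxing', respects all the ways of wiring circuits together. The proof in \cite{BF} passes through four intermediate categories of decorated cospans and decorated corelations; see also \cite{Fong16}. Baez, Coya and Rebro \cite{BCR} found a shorter construction of the functor, the simplest earlier one that we know. They define it on generators and check relations. This rests on a presentation of the category of circuits going back to Rosebrugh, Sabadini and Walters \cite{RSW}, on the monadicity of props over signatures, and on a strictification theorem. A functor defined in this way must then still be compared with the power functional of a general circuit.

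Our proof draws on other work. Baez and Pollard \cite{BP} proved directly that taking steady states of open dynamical systems preserves composition, obtaining the intermediate flow from a coequalizer of vector spaces; see also \cite[Lemma~5.4]{BC} and, for another approach, \cite{FS}. Our Prop.~\ref{prop:composition} is a dual form of their argument. Sabot \cite{Sabot} treated the gluing and restriction of networks as symplectic reductions. Jekel \cite{Jekel} defined boundary behavior over any field using harmonic functions, showed that it is Lagrangian, and studied it compositionally. Generating families and their composition are classical in symplectic geometry \cite{GS,Ho,TU}, and Section~\ref{sec:families} is a linear version of that theory. What we add is the observation that every substantial step in the black box theorem is an instance of the same two-line lemma.

The strategy is easy to see for resistors. Take a graph $s,t \maps E \to N$ with a resistance $r(e) > 0$ on each edge, and mark its inputs and outputs by functions $i \maps X \to N$ and $o \maps Y \to N$. For potentials $\phi,\theta \in \R^N$, put
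\begin{equation}\label{eq:beta}
 \beta(\phi,\theta) = \sum_{e \in E} \frac{1}{r(e)}
 \big(\phi(t(e))-\phi(s(e))\big)\big(\theta(t(e))-\theta(s(e))\big).
\end{equation}
Suppose currents $a \in (\R^X)^*$ enter at the inputs and currents $b \in (\R^Y)^*$ leave at the outputs. The circuit is then governed by one equation:
\begin{equation}\label{eq:kirchhoff}
 \beta(\phi,\theta) = b(\theta \circ o) - a(\theta \circ i) \qquad \text{for all potentials } \theta .
\end{equation}
Indeed, taking $\theta$ to be the indicator function of a node gives Kirchhoff's current law at that node, with the edge currents given by Ohm's law. We define the black box of the circuit by solving \eqref{eq:kirchhoff} and recording only $(\phi \circ i, a, \phi \circ o, b)$.

Baez and Fong state their theorem using the power functional $Q$ instead. For resistors, $Q(\psi)$ is the minimum of $\frac12\beta(\phi,\phi)$ over all $\phi$ with prescribed values $\psi$ on the set of terminals $\partial N = i(X) \cup o(Y)$. To include inductors and capacitors they replace $\R$ by any `field with positive elements', and we work in the same generality. All the terms in the following statement are defined below.

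\begin{theorem}[Baez--Fong]\label{thm:main}
Let $(\F,\F^+)$ be a field with positive elements. There is a hypergraph functor
\[ \blacksquare \maps \Circ \to \LagRel \]
sending a finite set $X$ to the symplectic vector space $\F^X \oplus (\F^X)^*$, and an open circuit $\Gamma = (N,E,s,t,r,i,o)$ from $X$ to $Y$, with power functional $Q$, to the Lagrangian relation
\begin{equation}\label{eq:main}
 \blacksquare(\Gamma) = \big\{ (\psi \circ i,\, a,\, \psi \circ o,\, b) \;\big|\; dQ_\psi = o_* b - i_* a \big\}.
\end{equation}
Here $\psi \in \F^{\partial N}$, $a \in (\F^X)^*$ and $b \in (\F^Y)^*$, and we regard $i$ and $o$ as maps into $\partial N$.
\end{theorem}

In \cite{BF} this relation is denoted $\bigcup_{v \in \mathrm{Graph}(dQ)} S^t i(v) \times So(v)$. The last display of \cite[Sec.~8.2]{BF} identifies that expression with the composite $(\overline{\mathrm{id}_X} \oplus \mathrm{id}_Y) \circ S[i,o]^{\mathrm{op}} \circ \mathrm{Graph}(dQ)$, and \eqref{eq:main} is this composite written out. The potential at a terminal is copied to the inputs and outputs attached there, the current is shared among them, and input currents change sign.\footnote{The current is shared among the inputs and outputs jointly. If the notation were read as asking each side to carry the whole current, the identity circuit would allow only zero currents.}

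Three things need proof, and each amounts to finding a multiplier:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
claim & multiplier & proof \\
\hline\hline
$Q$ exists & a correction to a potential & Prop.~\ref{prop:power} \\
\hline
$\blacksquare(\Gamma)$ is Lagrangian & a potential on all the nodes & Prop.~\ref{prop:lagrangian} \\
\hline
$\blacksquare$ preserves composition & the currents through the joints & Prop.~\ref{prop:composition} \\
\hline
\end{tabular}
\end{center}
We need no corelations, no presentations, no star-mesh transform and no dimension counts. Nor do we assume that Lagrangian relations compose, since this follows from the same argument. Beyond basic linear algebra, the only result we quote is that cospans form a hypergraph category, which is needed to state the theorem.

\subsection{Plan of the paper}

There are three short parts, each answering one question:
\begin{enumerate}[I.]
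\item How much power does a circuit use?
\item Which relations come from bilinear forms, and how do they compose?
\item Why does black-boxing respect wiring?
\end{enumerate}
In Part~\ref{part:power} we state the multiplier rule and construct the power functional. In Part~\ref{part:relations} we study equation \eqref{eq:kirchhoff} for an arbitrary symmetric bilinear form. In Part~\ref{part:blackbox} we recall the categories $\Circ$ and $\LagRel$ and deduce Thm.~\ref{thm:main}.

\part{Circuits and Power}\label{part:power}

\section{Lagrange multipliers}\label{sec:multipliers}

We begin with our notation and our one tool. All vector spaces are finite-dimensional over a field $\F$, and we identify each with its double dual. A function $f \maps X \to Y$ between finite sets gives a \define{pullback} $f^* \maps \F^Y \to \F^X$ and a \define{pushforward} $f_* \maps (\F^X)^* \to (\F^Y)^*$, defined by $f^*\phi = \phi \circ f$ and $f_* a = a \circ f^*$.

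\begin{lemma}[Multiplier rule]\label{lem:multiplier}
Let $T \maps U \to V$ be a linear map. A functional $\ell \in U^*$ vanishes on $\ker T$ if and only if $\ell = \lambda \circ T$ for some $\lambda \in V^*$.
\end{lemma}

\begin{proof}
If $\ell$ vanishes on $\ker T$, then $Tu \mapsto \ell(u)$ is a well-defined functional on the image of $T$; extend it to $V$. The converse is clear.
\end{proof}

\section{The power functional}\label{sec:power}

In this section we recall the circuits of \cite{BF} and use our first multiplier to solve their Dirichlet problem.

\begin{definition}
A \define{field with positive elements} is a field $\F$ with a subset $\F^+ \subseteq \F \setminus \{0\}$ that contains all nonzero squares and is closed under sums, products and quotients.
\end{definition}

We fix such a field. Note that $2 = 1^2 + 1^2$ is positive, hence nonzero.

\begin{definition}
An \define{open circuit} from a finite set $X$ to a finite set $Y$ consists of finite sets $N$ of \define{nodes} and $E$ of \define{edges}, together with functions
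\[ s,t \maps E \to N, \qquad r \maps E \to \F^+, \qquad i \maps X \to N, \qquad o \maps Y \to N. \]
Its \define{terminals} are the elements of $\partial N = i(X) \cup o(Y)$.
\end{definition}

Formula \eqref{eq:beta} associates to an open circuit a symmetric bilinear form $\beta$ on $\F^N$. The \define{extended power functional} is $P(\phi) = \frac12\beta(\phi,\phi)$, and its formal differential is $dP_\phi = \beta(\phi,-)$. Let
\[ K = \{\theta \in \F^N \mid \theta|_{\partial N} = 0\}. \]
We call $\phi \in \F^N$ \define{harmonic} if $\beta(\phi,\theta) = 0$ for all $\theta \in K$. This says that the partial derivatives of $P$ at $\phi$ vanish at all nonterminal nodes, which is the `principle of minimum power' of \cite[Sec.~3.2]{BF}. For resistors it does give a minimum, since then $P(\phi + \theta) = P(\phi) + P(\theta) \ge P(\phi)$ for $\theta \in K$.

\begin{proposition}\label{prop:power}
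Given an open circuit:
\begin{enumerate}[(i)]
\item Every $\psi \in \F^{\partial N}$ has a harmonic extension $\phi \in \F^N$.
\item The \define{power functional} $Q(\psi) = P(\phi)$ does not depend on the choice of this extension. It is a quadratic form, and
\[ dQ_\psi(\theta|_{\partial N}) = \beta(\phi,\theta) \qquad \text{for all } \theta \in \F^N. \]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\phi_0$ be any extension of $\psi$, and define $T \maps K \to K^*$ by $T\theta = \beta(-,\theta)|_K$. Suppose $T\theta = 0$. Then $\beta(\theta,\theta) = 0$. Each term of the sum defining $\beta(\theta,\theta)$ is positive or zero, so all are zero. Thus $\theta(t(e)) = \theta(s(e))$ for every edge $e$, and hence $\beta(\phi_0,\theta) = 0$. Lemma~\ref{lem:multiplier} now gives $\lambda \in K^{**} = K$ with
\[ \beta(\phi_0,\theta) = \beta(\lambda,\theta) \qquad \text{for all } \theta \in K. \]
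So $\phi_0 - \lambda$ is a harmonic extension of $\psi$.

(ii) If $\phi$ is harmonic, $\beta(\phi,\theta)$ depends on $\theta$ only through $\theta|_{\partial N}$. If $\theta$ is harmonic too, then by symmetry it depends on $\phi$ only through $\phi|_{\partial N}$. So by (i) there is a symmetric bilinear form $\gamma$ on $\F^{\partial N}$ with
\[ \gamma(\phi|_{\partial N},\theta|_{\partial N}) = \beta(\phi,\theta) \]
for all harmonic $\phi$ and all $\theta$. Then $Q(\psi) = \frac12\gamma(\psi,\psi)$ and $dQ_\psi = \gamma(\psi,-)$.
\end{proof}

\part{Relations from Bilinear Forms}\label{part:relations}

\section{Generating families}\label{sec:families}

Equation \eqref{eq:kirchhoff} involves only a symmetric bilinear form and two linear maps. In this section we keep these data and forget the graph.

\begin{definition}
Given finite sets $X$ and $Y$, a \define{generating family} $G = (U,\beta,p,q)$ from $X$ to $Y$ is a vector space $U$ with a symmetric bilinear form $\beta$ and linear maps $p \maps U \to \F^X$ and $q \maps U \to \F^Y$. A \define{state} of $G$ is a triple $(u,a,b) \in U \oplus (\F^X)^* \oplus (\F^Y)^*$ such that
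\[ \beta(u,v) = b(qv) - a(pv) \qquad \text{for all } v \in U. \]
The \define{behavior} of $G$ is the linear relation
\[ R(G) = \{ (pu,a,qu,b) \mid (u,a,b) \text{ is a state of } G \}. \]
\end{definition}

\begin{example}[Ideal wires]\label{ex:wires}
Given a function $f \maps X \to Y$, the family $(\F^Y,0,f^*,1)$ has behavior
\[ S(f) = \{ (f^*\phi, a, \phi, f_* a) \mid \phi \in \F^Y,\ a \in (\F^X)^* \}. \]
This is the \define{symplectification} of $f$ from \cite[Sec.~5.5]{BF}. The family $(\F^Y,0,1,f^*)$ from $Y$ to $X$ has as its behavior the converse relation $S(f)^\dagger$.
\end{example}

\subsection{Lagrangian relations}

We give $V_X = \F^X \oplus (\F^X)^*$ the symplectic form
\[ \omega\big((x,a),(x',a')\big) = a'(x) - a(x'), \]
and write $\overline{V_X}$ for the same space with the form $-\omega$. A subspace $L$ of a symplectic vector space is \define{Lagrangian} if it equals its orthogonal complement $L^\circ$. Equivalently, it is maximal among the subspaces on which the form vanishes. A \define{Lagrangian relation} from $V_X$ to $V_Y$ is a Lagrangian subspace of $\overline{V_X} \oplus V_Y$.

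\begin{proposition}\label{prop:lagrangian}
The behaviors of generating families from $X$ to $Y$ are exactly the Lagrangian relations from $V_X$ to $V_Y$.
\end{proposition}

\begin{proof}
Put $B = \F^X \oplus \F^Y$. We write a point $(x,a,y,b)$ of $\overline{V_X} \oplus V_Y$ as $(z,j) \in B \oplus B^*$, where $z = (x,y)$ and $j = (-a,b)$. The symplectic form then becomes $j'(z) - j(z')$. Given a family $G$, put $k = (p,q) \maps U \to B$ and define
\[ T \maps U \oplus B^* \to U^*, \qquad T(u,j) = \beta(u,-) - j \circ k, \]
so that $R(G) = \{(ku,j) \mid T(u,j) = 0\}$.

A point $(z',j')$ lies in $R(G)^\circ$ if and only if the functional $(u,j) \mapsto j'(ku) - j(z')$ vanishes on $\ker T$. By Lemma~\ref{lem:multiplier}, this holds if and only if some $v \in U^{**} = U$ obeys
\[ j'(ku) - j(z') = \beta(u,v) - j(kv) \qquad \text{for all } u \in U,\ j \in B^*. \]
Since $u$ and $j$ vary independently and $\beta$ is symmetric, this equation says that $z' = kv$ and $T(v,j') = 0$. Such a $v$ exists if and only if $(z',j') \in R(G)$. Thus $R(G)^\circ = R(G)$.

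Conversely, given a Lagrangian relation $L$, define a family $G$ by
\[ U = L, \qquad k(z,j) = z, \qquad \beta\big((z,j),(z',j')\big) = j(z'). \]
Here $\beta$ is symmetric because the symplectic form vanishes on $L$. Each $u = (z,j) \in L$ obeys $T(u,j) = 0$, so $L \subseteq R(G)$. Taking complements gives $R(G) \subseteq L$.
\end{proof}

\subsection{Composition of generating families}

Let $G = (U,\beta,p,q)$ be a family from $X$ to $Y$ and $G' = (U',\beta',p',q')$ a family from $Y$ to $Z$. We compose them by making the potentials agree on $Y$ and adding the forms. That is, their \define{composite} $G' \circ G$ is the space
\[ U \times_Y U' = \{ (u,u') \in U \oplus U' \mid qu = p'u' \} \]
with the restriction of the form $\beta \oplus \beta'$ and the maps $(u,u') \mapsto pu$ and $(u,u') \mapsto q'u'$.

\begin{proposition}\label{prop:composition}
We have $R(G' \circ G) = R(G') \circ R(G)$, where the right side is the usual composite of relations.
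\end{proposition}

\begin{proof}
Fix $(u,u') \in U \times_Y U'$, $a \in (\F^X)^*$ and $c \in (\F^Z)^*$. These form a state of $G' \circ G$ if and only if the functional
\[ \ell(v,v') = \beta(u,v) + \beta'(u',v') + a(pv) - c(q'v') \]
on $U \oplus U'$ vanishes on $U \times_Y U'$, which is the kernel of $(v,v') \mapsto qv - p'v'$. By Lemma~\ref{lem:multiplier}, this holds if and only if some $b \in (\F^Y)^*$ obeys
\[ \ell(v,v') = b(qv) - b(p'v') \qquad \text{for all } v \in U,\ v' \in U'. \]
Since $v$ and $v'$ now vary independently, this equation splits into two:
\[ \beta(u,v) = b(qv) - a(pv), \qquad \beta'(u',v') = c(q'v') - b(p'v'). \]
Thus $R(G' \circ G)$ consists of the points $(pu,a,q'u',c)$ arising from a state $(u,a,b)$ of $G$ and a state $(u',b,c)$ of $G'$ with $qu = p'u'$. This is $R(G') \circ R(G)$.
\end{proof}

The two propositions together give a familiar fact.

\begin{corollary}\label{cor:compose}
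The composite of Lagrangian relations from $V_X$ to $V_Y$ and from $V_Y$ to $V_Z$ is Lagrangian.
\end{corollary}

\part{Black-Boxing}\label{part:blackbox}

\section{Two hypergraph categories}\label{sec:categories}

We now recall the source and target of the black box functor. A \define{hypergraph category} is a symmetric monoidal category in which every object $X$ carries a special commutative Frobenius monoid $(\mu_X,\eta_X,\delta_X,\epsilon_X)$, compatibly with the tensor product and its unit \cite[Sec.~4.2]{BF}. We call these morphisms, along with the identities, associators, unitors and braidings and their inverses, the \define{structure morphisms}. All we need to know about the Frobenius and compatibility axioms is that they are equations between composites of tensor products of structure morphisms. A functor that preserves the tensor product, its unit and all structure morphisms is a \define{strict hypergraph functor}. It is a hypergraph functor whose coherence maps are identities.

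\subsection{The category of circuits}

The category $\Circ$ has finite sets as objects and isomorphism classes of open circuits as morphisms.\footnote{We allow isomorphisms to rename both nodes and edges. Our proof sees the edges only through $\beta$, so it is unaffected by the convention on renaming edges.} The tensor product is disjoint union. The composite of $\Gamma \maps X \to Y$ and $\Gamma' \maps Y \to Z$ has the pushout $N +_Y N'$ as its set of nodes and $E + E'$ as its set of edges, with the induced sources, targets, labels, inputs and outputs.

For a function $f \maps X \to Y$, let $W(f)$ be the circuit $X \xrightarrow{f} Y \xleftarrow{1} Y$ with no edges, and let $W(f)^\dagger$ be its mirror image. The identities, associators, unitors and braidings of $\Circ$ are the circuits $W(f)$ for the corresponding bijections of finite sets. Writing $\nabla \maps X + X \to X$ for the codiagonal and ${!} \maps \varnothing \to X$ for the empty function, the Frobenius structure is
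\[ \mu_X = W(\nabla), \qquad \eta_X = W(!), \qquad \delta_X = W(\nabla)^\dagger, \qquad \epsilon_X = W(!)^\dagger. \]
It is standard that this recipe makes the isomorphism classes of cospans in any category with finite colimits into a hypergraph category \cite{Fong15,RSW}. We obtain $\Circ$ by applying it to finite graphs with edges labelled in $\F^+$ and taking the full subcategory on the graphs with no edges.

\subsection{The category of Lagrangian relations}

The category $\LagRel$ has one object $V_X$ for each finite set $X$, and Lagrangian relations as morphisms. These compose by Cor.~\ref{cor:compose}. The tensor product of $V_X$ and $V_Y$ is $V_{X+Y}$, which we identify with $V_X \oplus V_Y$. The tensor product of relations is their direct sum, which is Lagrangian because $(L \oplus L')^\circ = L^\circ \oplus (L')^\circ$.

The structure morphisms are those describing ideal wires, as in \cite[Sec.~7]{BF}. They are given by the same list as for $\Circ$, with $S$ in place of $W$, and they are Lagrangian by Example~\ref{ex:wires} and Prop.~\ref{prop:lagrangian}. When $f$ is a bijection, $S(f)$ is the graph of the map that relabels coordinates along $f$. So the symmetric monoidal axioms are inherited from sets and relations with the cartesian product. The remaining hypergraph axioms will come out of the proof below.

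\section{The main theorem}\label{sec:main}

It remains to apply Part~\ref{part:relations} to the generating family of a circuit, and to compare the result with Part~\ref{part:power}.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
An open circuit $\Gamma$ gives a generating family
\[ G_\Gamma = (\F^N,\beta,i^*,o^*), \]
whose states are the solutions $(\phi,a,b)$ of \eqref{eq:kirchhoff}. Define
\[ \blacksquare(X) = V_X, \qquad \blacksquare(\Gamma) = R(G_\Gamma). \]
This relation is unchanged by renaming nodes and edges, and it is Lagrangian by Prop.~\ref{prop:lagrangian}.

\emph{Composition.} A potential on the pushout $N +_Y N'$ is the same as a pair of potentials $\phi \in \F^N$ and $\phi' \in \F^{N'}$ with $\phi \circ o = \phi' \circ i'$. Under this identification the sum \eqref{eq:beta} over $E + E'$ is the restriction of $\beta \oplus \beta'$, and the input and output potentials are $\phi \circ i$ and $\phi' \circ o'$. So $G_{\Gamma' \circ \Gamma}$ is identified with $G_{\Gamma'} \circ G_\Gamma$, and Prop.~\ref{prop:composition} gives
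\[ \blacksquare(\Gamma' \circ \Gamma) = \blacksquare(\Gamma') \circ \blacksquare(\Gamma). \]

\emph{Tensor products.} For a disjoint union of circuits, the restrictions of $\theta$ to $N$ and to $N'$ vary independently, so \eqref{eq:kirchhoff} splits into the equations for the two circuits. Thus $\blacksquare(\Gamma + \Gamma') = \blacksquare(\Gamma) \oplus \blacksquare(\Gamma')$. Also $\blacksquare(\varnothing) = V_\varnothing$ is the unit object.

\emph{Structure morphisms.} A circuit with no edges has $\beta = 0$, so Example~\ref{ex:wires} gives
\[ \blacksquare(W(f)) = S(f), \qquad \blacksquare(W(f)^\dagger) = S(f)^\dagger. \]
Hence $\blacksquare$ sends each structure morphism of $\Circ$, including each identity, to its counterpart in $\LagRel$. Since $\blacksquare$ is bijective on objects, applying it to the hypergraph axioms of $\Circ$ yields those of $\LagRel$. Therefore $\blacksquare$ is a strict hypergraph functor between hypergraph categories.

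\emph{The formula.} The right side of \eqref{eq:kirchhoff} vanishes for $\theta \in K$, so the potential $\phi$ in any state is harmonic. For harmonic $\phi$ with $\psi = \phi|_{\partial N}$, Prop.~\ref{prop:power}(ii) shows that \eqref{eq:kirchhoff} is equivalent to
\[ dQ_\psi = o_* b - i_* a \qquad \text{in } (\F^{\partial N})^*. \]
By Prop.~\ref{prop:power}(i), every $\psi \in \F^{\partial N}$ is the restriction of a harmonic $\phi$. Since $\phi \circ i = \psi \circ i$ and $\phi \circ o = \psi \circ o$, the relation $R(G_\Gamma)$ is exactly \eqref{eq:main}.
\end{proof}

Positivity was used only to construct $Q$. The same proof thus shows that $\Gamma \mapsto R(G_\Gamma)$ is a hypergraph functor when the labels $r(e)$ are arbitrary nonzero elements of any field; compare \cite{BCR,Jekel}. Formula \eqref{eq:main}, however, does not extend to that setting.

\begin{example}[Cancelling resistors]
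For a single edge labelled $r$, running from one input to one output, equation \eqref{eq:kirchhoff} gives Ohm's law:
\[ \blacksquare(\Gamma) = \{ (\psi_1,a,\psi_2,a) \mid \psi_2 - \psi_1 = ra \}. \]
Edges labelled $r$ and $-r$ in series therefore have the identity relation as their behavior. Boundary values with $\psi_1 \ne \psi_2$ then have no harmonic extension, so this circuit has a black box but no power functional.
\end{example}

\end{document}
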